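\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\pd}{\mathrm{PD}}
\newcommand{\ipd}{\mathrm{invPD}}
\newcommand{\vpd}{\mathrm{visiblyPD}}
\newcommand{\pl}{\mathrm{plogon}}
\newcommand{\LZ}{\mathrm{LZ}}

\title{Polylog space compression, pushdown compression, and Lempel-Ziv are incomparable: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lossless compressor with limited memory may keep a stack, a small work tape, or a dictionary of phrases. Mayordomo, Moser and Perifel proved that the corresponding schemes, namely pushdown compressors, polylogarithmic space online (plogon) compressors and the Lempel-Ziv algorithm, are pairwise incomparable on infinite sequences.

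We give a short, self-contained proof of their theorem. For each of the three schemes we build one sequence that it does not compress at all and that both other schemes compress. The lower bounds come from elementary counting, and the pushdown upper bounds from a single cancellation rule. The two separations that were known only up to an arbitrary $\epsilon>0$ become exact.
\end{abstract}

\section{Introduction}

The Lempel-Ziv algorithm LZ78 is asymptotically at least as good as every finite-state compressor \cite{ZL78}. Applications suggest two ways of going beyond finite memory: a stack, for nested documents such as XML, and a work tape of polylogarithmic size, for data streams. Mayordomo, Moser and Perifel \cite{MMP}, building on \cite{AMM07,AMMP08,MM09}, showed that each of these three schemes beats each of the others on some sequence.

Write $\rho$ for the best-case and $R$ for the worst-case asymptotic compression ratio. The theorem of \cite{MMP} consists of six separations, each with its own witness. We obtain all six from the three sequences below.
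\begin{center}
\begin{tabular}{l|ccc}
 & pushdown & plogon & Lempel-Ziv\\ \hline
Theorem \ref{t.pd} & $\rho_{\pd}=1$ & $R_{\pl}=0$ & $R_{\LZ}=0$\\
Theorem \ref{t.pl} & $R_{\ipd}\le 1/2$ & $\rho_{\pl}=1$ & $R_{\LZ}=0$\\
Theorem \ref{t.lz} & $R_{\ipd}\le 1/2$ & $R_{\pl}=0$ & $\rho_{\LZ}=1$
\end{tabular}
\end{center}
Comparing a diagonal entry with another entry in its row gives one separation. The models and bounds are those of \cite{MMP}, except that there $R_{\ipd}\le1/2$ is paired with a lower bound of $1-\epsilon$, and here with $1$. We also prove their variant for visibly pushdown compressors, with $1-\epsilon$ in place of $1-1/\log_2|\Sigma|$ (Theorem \ref{t.vis}).

Three changes shorten the proof. First, a pushdown compressor sees only polynomially many stack symbols while it reads a block. A greedy hitting set, as in Adleman's argument \cite{Adl78}, therefore gives a small set of blocks among which one is always incompressible. This replaces the Kolmogorov complexity arguments of \cite{MMP}. Second, Lempel-Ziv needs no analysis of worst-case parsings: for the upper bounds we count phrases that cross block boundaries, and for the lower bound we note that distinct phrases have distinct codewords. Third, our invertible pushdown compressor never looks for the centre of a palindrome. The flags, the error states and the restriction to flag-free strings all disappear, and with them the $\epsilon$.

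The cancellation rule behind this compressor is due to Carton and Perifel \cite{CP24}. They apply it to single symbols and compress a normal sequence over alphabets of size at least $7$. We apply it to groups of $k$ symbols, which gives ratio $1/2$ over every alphabet. Doty and Nichols \cite{DN07} had earlier used reversed strings, with markers, to separate pushdown from finite-state dimension.

Several ideas are kept from \cite{MMP} and its predecessors: choosing blocks adaptively from a small set, repeating or reversing a string too long to be stored, arranging an enumeration of $\Sigma^*$ in mirrored groups, and describing a prefix of an enumeration by its length. The substitution argument for one-pass machines is also in Gagie \cite{Gag06}. Jordon and Moser \cite{JM20} reuse constructions of \cite{MMP} to compare notions of depth. No result of these papers is assumed below.

Section \ref{s.prel} fixes notation and proves a counting lemma. Section \ref{s.models} recalls the three models, Section \ref{s.main} contains the separations, and Section \ref{s.concl} concludes.

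\section{Preliminaries}\label{s.prel}

Throughout, $\Sigma$ is an alphabet of $\sigma\ge2$ symbols, including $0$ and $1$, and $\log$ is taken in base $\sigma$. The reversal of a string $x$ is $x^{-1}$, and $S[1..N]$ is the prefix of length $N$ of a sequence $S\in\Sigma^\infty$. ``Almost every'' means all but finitely many. For $T:\Sigma^*\to\Sigma^*$ put
\[
\rho_T(S)=\liminf_{N\to\infty}\frac{|T(S[1..N])|}{N},\qquad
R_T(S)=\limsup_{N\to\infty}\frac{|T(S[1..N])|}{N}.
\]

The pushdown and plogon lower bounds both use the following count.

\begin{lemma}\label{l.count}
Let $X$ be a nonempty finite set and $K\ge1$. Given at most $K$ functions $f:X\to\Sigma^*$, each at most $K$-to-one, at least half of the $x\in X$ satisfy
\[
|f(x)|\ge\log|X|-2\log K-2\qquad\text{for all the given } f.
\]
\end{lemma}

\begin{proof}
Call the right-hand side $h$. Fewer than $\sigma^{h+1}$ strings are shorter than $h$, so at most $K^2\sigma^{h+1}=|X|/\sigma$ elements fail.
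\end{proof}

\section{Compressors with limited memory}\label{s.models}

We recall the models of \cite{MMP}. All compressors are defined on every input and write over $\Sigma$.

\subsection{Pushdown compressors}

A \emph{pushdown compressor} $C$ is a deterministic machine with a finite set of states $Q$ and a stack over a finite alphabet $\Gamma$, whose bottom symbol is never removed. Its moves are determined by the state, the top stack symbol and the input symbol read, if any. A reading move consumes one input symbol, changes the state, replaces the top stack symbol by a string, and writes a string. A \emph{$\lambda$-rule} changes the state and pops one symbol, without reading or writing. At most $c$ $\lambda$-rules occur in a row, where $c$ is a constant of $C$. We write $C(w)$ for the output on $w$ and $\delta_Q(w)$ for the state reached.

\begin{definition}
$C$ is \emph{information-lossless} (an ILPDC) if $w\mapsto(C(w),\delta_Q(w))$ is injective. It is \emph{information-lossless with endmarker} (an ILPDCwE) if it also accepts a symbol $\$\notin\Sigma$ and $w\mapsto(C(w\$),\delta_Q(w))$ is injective on $\Sigma^*$. Its ratios are then those of $w\mapsto C(w\$)$.
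\end{definition}

\begin{definition}
An ILPDC $C$ is \emph{invertible} if some deterministic pushdown transducer, given $C(w)$ followed by $\delta_Q(w)$, outputs $w$. It is \emph{visibly pushdown} \cite{AM06} if $\Sigma$ is partitioned into calls, returns and internal symbols so that $C$ pushes one symbol on a call, pops one on a return (unless the stack is empty), and leaves the stack alone otherwise.
\end{definition}

\begin{notation}
$\rho_{\pd}(S)$ is the infimum of $\rho_C(S)$ over all ILPDCwE. $R_{\ipd}(S)$ and $R_{\vpd}(S)$ are the infima of $R_C(S)$ over invertible and visibly pushdown compressors, respectively.
\end{notation}

Thus lower bounds are proved for the most general of these classes, and upper bounds for the restricted ones.

\subsection{plogon compressors}

\begin{definition}
A \emph{plogon compressor} is a deterministic Turing machine $M$ that computes an injective function $\Sigma^*\to\Sigma^*$ as follows. It receives the input length $N$ in binary, reads the input once from left to right, writes on a one-way write-only tape, and uses $O(\log^e N)$ work space for a constant $e$.
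\end{definition}

\begin{notation}
$\rho_{\pl}(S)$ and $R_{\pl}(S)$ are the infima of $\rho_M(S)$ and $R_M(S)$ over all plogon compressors.
\end{notation}

A \emph{configuration} of $M$ records $N$, the state, the work tapes and the positions of all heads except the output head. The configuration after a prefix $w$ is the one reached as soon as $w$ has been consumed. (Being injective, $M$ consumes its whole input.) On inputs of length at most $N$ there are $2^{(\log N)^{O(1)}}$ configurations.

The identity is both a pushdown and a plogon compressor, so $\rho_{\pd}$ and $\rho_{\pl}$ never exceed $1$.

\subsection{The Lempel-Ziv algorithm}

LZ78 \cite{ZL78} cuts its input $w$ into \emph{phrases} $w_1,w_2,\dots$, each being the shortest nonempty prefix of the remaining input that is not an earlier phrase. Only the last phrase, if it is unfinished, can repeat an earlier one. With $w_0$ empty, we have $w_i=w_jb$ for some $j<i$ and $b\in\Sigma$. The codeword written for $w_i$ is $c_jb$, where $c_j$ is a prefix-free code of $j$ of length $(1+o(1))\log j$. If $w$ has $P(w)$ phrases, then
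\begin{equation}\label{e.lz}
|\LZ(w)|=O(P(w)\log|w|).
\end{equation}

\section{The three compression schemes are incomparable}\label{s.main}

Each of the next three subsections constructs one sequence and analyses the three schemes on it.

\subsection{Lempel-Ziv and plogon beat pushdown compressors}

The first sequence is made of blocks drawn from a small set. Lempel-Ziv and a plogon machine can both learn this set. A pushdown compressor only has access to the top of its stack, and whatever is stored there, some block in the set is incompressible for it.

\begin{theorem}\label{t.pd}
There is a sequence $S$ with
\[
\rho_{\pd}(S)=1,\qquad R_{\LZ}(S)=0,\qquad R_{\pl}(S)=0.
\]
\end{theorem}

Every upper bound for Lempel-Ziv that separates it from another scheme will come from the next lemma.

\begin{lemma}\label{l.blocks}
Let $w$ be a prefix of a concatenation of $m$ blocks, taken from a set of $d$ strings of length at most $\ell$. Then $P(w)\le m+d\ell^2$.
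\end{lemma}

\begin{proof}
At most $m-1$ phrases cross a boundary between blocks. The others are substrings of single blocks. There are at most $d\ell^2$ such substrings, and only the last phrase can be a repetition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.pd}]
List all ILPDCwE, and let $F_n$ consist of those among the first $n$ for which $|Q|$, $|\Gamma|$ and $c+1$ are at most $n$. Each ILPDCwE is in $F_n$ for almost every $n$. Let $C(x\mid w)$ be the string that $C$ writes while reading $x$ after $w$.

\begin{claim}\label{c.hit}
For each $n$ there is a set $H_n\subseteq\Sigma^{n^2}$ of at most $3n^5$ strings such that, for every $w\in\Sigma^*$, some $x\in H_n$ satisfies
\begin{equation}\label{e.good}
|C(x\mid w)|\ge n^2-4\log n-2\qquad\text{for all }C\in F_n.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{c.hit}]
Fix $w$, and let $G_w$ be the set of all $x\in\Sigma^{n^2}$ satisfying \eqref{e.good}. For $C\in F_n$, the string $C(x\mid w)$, together with the state and top stack symbol after $wx$, determines $(C(wx\$),\delta_Q(wx))$ and hence $x$. So $x\mapsto C(x\mid w)$ is at most $n^2$-to-one. By Lemma \ref{l.count} with $K=n^2$, the set $G_w$ contains at least half of $\Sigma^{n^2}$.

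While reading $x$, a compressor in $F_n$ makes at most $n^3$ moves. Therefore $G_w$ depends only on the states and the top $n^3$ stack symbols of these compressors after $w$. As $w$ varies, there are thus at most $(n+1)^{n(n^3+1)}\le2^{2n^5}$ distinct sets $G_w$.

By averaging, some $x$ lies in at least half of these sets. Put $x$ in $H_n$, discard the sets that contain it, and repeat. After at most $2n^5+1$ rounds no set is left.
\end{proof}

Let $S=S_1S_2\cdots$, where the \emph{zone} $S_n$ consists of $2^n$ blocks from $H_n$. Choose the blocks in order, each satisfying \eqref{e.good} with $w$ the entire part of $S$ before it. A prefix that ends in $S_n$ has length $N=\Theta(n^22^n)$.

We first show $\rho_{\pd}(S)=1$. Fix an ILPDCwE. By \eqref{e.good}, the ratio between its output on a block and the length of that block is at least $1-o(1)$. An unfinished last block has length at most $n^2=o(N)$. So the output on $S[1..N]$ has length at least $N-o(N)$.

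For Lempel-Ziv, apply Lemma \ref{l.blocks} with $m\le2^{n+1}$, $d\le3n^6$ and $\ell=n^2$. The prefix has $O(2^n)$ phrases, so by \eqref{e.lz} the output has length $O(n2^n)=o(N)$.

Finally, let $M$ cut an arbitrary input into zones and blocks of the same lengths as in $S$. In zone $j$ it keeps a table of the first $3j^5$ distinct blocks that it meets in that zone. For a block already in the table, it writes $0$ and the position in the table, using $\lceil\log(3j^5)\rceil$ symbols for the latter. For any other block, including an unfinished last one, it writes $1$ and the block. A decoder can rebuild the tables, so $M$ is injective. It uses space $O(n^7)=O(\log^7N)$. On $S$, each zone $j$ has at most $3j^5$ complete blocks that are written out in full. The output therefore has length $O(n^8+2^n\log n)=o(N)$, and $R_{\pl}(S)=0$.
\end{proof}

\subsection{Lempel-Ziv and invertible pushdown beat plogon compressors}

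The second sequence repeats palindromes that are too long for polylogarithmic memory. Lempel-Ziv exploits the repetition, and the stack exploits the symmetry.

\begin{theorem}\label{t.pl}
There is a sequence $S$ with
\[
\rho_{\pl}(S)=1,\qquad R_{\LZ}(S)=0,\qquad R_{\ipd}(S)\le1/2.
\]
\end{theorem}

The proof uses two lemmas. The first constructs the sequence. Its parameters $a$ and $\alpha$ will both be $1$, except in the visibly pushdown variant.

\begin{lemma}\label{l.hard}
Fix an integer $a\ge1$ and a real $\alpha>0$. For $n=1,2,4,8,\dots$ let $X_n\subseteq\Sigma^{an^2}$ satisfy $\log|X_n|\ge\alpha an^2$, and let $x\mapsto\bar x$ be an injection of $X_n$ into $\Sigma^{an^2}$. Then there are $x_n\in X_n$ such that
\[
S=\prod_{n=1,2,4,\dots}(x_n\bar x_n)^{n^3}
\]
satisfies $\rho_{\pl}(S)\ge\alpha$ and $R_{\LZ}(S)=0$.
\end{lemma}

\begin{proof}
List all plogon compressors, and let $F_n$ consist of those among the first $n$ that have at most $2^n$ configurations on inputs of length at most $n^6$. Each plogon compressor is in $F_n$ for almost every $n$.

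Let $M\in F_n$, and let $s$ be its configuration after a prefix $w$ of an input of length $N$, where $|w|+an^2\le N\le n^6$. For $x\in\Sigma^{an^2}$ let $M(x\mid s)$ be the string written while reading $x$ from $s$. If $x$ and $x'$ give the same string and lead to the same configuration, then $M(wxz)=M(wx'z)$ for any $z$ with $|wxz|=N$, and so $x=x'$. Hence $x\mapsto M(x\mid s)$ is at most $2^n$-to-one. Apply Lemma \ref{l.count}, with $K=2n2^n$, to all the maps $x\mapsto M(x\mid s)$ and $x\mapsto M(\bar x\mid s)$ on $X_n$. It gives $x_n\in X_n$ with
\begin{equation}\label{e.hard}
|M(x_n\mid s)|,\ |M(\bar x_n\mid s)|\ \ge\ \alpha an^2-O(n)\qquad\text{for all such $M$ and $s$.}
\end{equation}

Call $(x_n\bar x_n)^{n^3}$ zone $n$, and call the copies of $x_n$ and $\bar x_n$ its blocks. A prefix that ends in zone $n$ has length $N=\Theta(n^5)$. Fix $M$ and run it on this prefix, with $N$ large. The zones $j<N^{1/6}$ have total length $O(N^{5/6})$, and an unfinished last block has length $O(N^{2/5})$. Every other block lies in a zone $j$ with $N\le j^6$ and $M\in F_j$. By \eqref{e.hard}, $M$ writes at least $\alpha-O(N^{-1/6})$ symbols per input symbol on such a block. Hence $\rho_M(S)\ge\alpha$.

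For Lempel-Ziv, apply Lemma \ref{l.blocks} with $m=O(n^3)$, $d=O(\log n)$ and $\ell=an^2$. By \eqref{e.lz} the output has length $O(n^4\log^2n)=o(N)$.
\end{proof}

The second lemma compresses any sequence that consists mostly of suitably aligned palindromes. It will be used again in Section \ref{s.lz}.

\begin{lemma}\label{l.cancel}
Let $S=v_1y_1y_1^{-1}\,v_2y_2y_2^{-1}\cdots$, where the $v_i$ may be empty. Suppose that
\begin{enumerate}
\item[(i)] there are arbitrarily large $k$ that divide $|v_i|$ and $|y_i|$ for almost every $i$;
\item[(ii)] the factors $y_iy_i^{-1}$ lying entirely within $S[1..N]$ have total length $N-o(N)$.
\end{enumerate}
Then $R_{\ipd}(S)\le1/2$.
\end{lemma}

\begin{proof}
Fix $k$ as in (i), and let $r$ be the length of a prefix $v_1\cdots y_iy_i^{-1}$ after which all the lengths are multiples of $k$. The compressor $C$ copies the first $r$ input symbols. It cuts the rest into \emph{tiles} of $k$ symbols, holding the unfinished tile in its state. Its stack symbols are the tiles and a bottom marker. On completing a tile $b$ it follows one rule:
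\begin{center}
if the top of the stack is $b^{-1}$, pop it and write $0$; otherwise push $b$ and write $1b$.
\end{center}
The inverse transducer also copies $r$ symbols. Then on $0$ it pops a tile and writes its reversal, and on $1b$ it pushes $b$ and writes $b$. It thus maintains the same stack as $C$ and recovers every complete tile. The final state of $C$ gives it the unfinished tile. So $C$ is an invertible ILPDC.

A tile is never pushed onto its own reversal, so adjacent stack symbols are never reversals of each other. It follows that reading the tiles $b$ and $b^{-1}$ in succession restores the stack. Indeed, if $b$ is pushed, then $b^{-1}$ pops it. If $b$ pops $b^{-1}$, the symbol uncovered is not $b$, so $b^{-1}$ is pushed back.

By induction on the number of tiles in $y$, reading $yy^{-1}$ restores the stack. Exactly half of its tiles therefore cause a pop. By (ii), $C$ makes at least $(N-o(N))/(2k)$ pops on $S[1..N]$. A tile costs $k+1$ output symbols, and $k$ fewer if it causes a pop. Hence
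\[
|C(S[1..N])|\le r+(k+1)\frac Nk-k\,\frac{N-o(N)}{2k}=\Big(\frac12+\frac1k\Big)N+o(N),
\]
and $k$ can be taken arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.pl}]
Take $S$ from Lemma \ref{l.hard} with $a=\alpha=1$, $X_n=\Sigma^{n^2}$ and $\bar x=x^{-1}$. Lemma \ref{l.cancel} applies with all $v_i$ empty. Condition (i) holds for every power of two, and (ii) holds because an unfinished palindrome has length $O(N^{2/5})$.
\end{proof}

Lemma \ref{l.hard} also gives the variant for visibly pushdown compressors, which is not needed for the incomparability theorem. Here the input dictates the stack movements, so we use strings that leave the stack unchanged.

\begin{theorem}\label{t.vis}
For every $0<\epsilon<1$ there is a sequence $S$ with
\[
\rho_{\pl}(S)\ge1-\epsilon,\qquad R_{\LZ}(S)=0,\qquad R_{\vpd}(S)\le1/2.
\]
\end{theorem}

\begin{proof}
Take any partition of $\Sigma$ with equally many calls and returns, in which $0$ is a call and $1$ is a return. The \emph{height} of a string is its number of calls minus its number of returns. A string is \emph{balanced} if it has height $0$ and no prefix of negative height.

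Let $k$ be even. The heights of strings of length $k/2$ take at most $k+1$ values and are distributed symmetrically about $0$. By Cauchy--Schwarz, at least $\sigma^k/(k+1)$ strings of length $k$ have height $0$. Each has a balanced cyclic shift, obtained by starting after a prefix of least height. So at least $\sigma^k/(k(k+1))$ are balanced. For large $k$ we can therefore fix a set $W$ of $\sigma^h$ balanced strings of length $k$, where $h=\lceil(1-\epsilon)(k+1)\rceil\le k-2$.

Take $S$ from Lemma \ref{l.hard} with $a=k+1$ and $\alpha=1-\epsilon$, where $X_n$ consists of the strings
\[
x=u_10\,u_20\cdots u_{n^2}0\quad(u_i\in W),\qquad\text{and}\qquad\bar x=u_{n^2}1\cdots u_21\,u_11.
\]
The compressor reads tiles of $k+1$ symbols, holding the unfinished tile in its state. On a call it pushes, as one stack symbol, the part of the current tile that precedes the call. On a return it pops. At the end of a tile it writes
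\begin{itemize}
\item $0$, if the tile is $u1$ with $u\in W$ and the symbol just popped is $u$;
\item $10$ and the $h$-symbol index of $u$, if the tile is $u0$ with $u\in W$;
\item $11$ and the tile, otherwise.
\end{itemize}
Reading a balanced string restores the stack and pops nothing that was there before. In the first case, $u$ was therefore on top of the stack when the tile began. A decoder knows that stack from the earlier tiles, so the compressor is information-lossless.

On $S$, each tile $u0$ of $x_n$ leaves $u$ on the stack and costs at most $k$ symbols. The matching tile $u1$ of $\bar x_n$ removes it and costs one symbol. So $x_n\bar x_n$ costs at most half its length, and an unfinished copy costs $o(N)$.
\end{proof}

\subsection{plogon and invertible pushdown beat Lempel-Ziv}\label{s.lz}

The third sequence lists all strings by increasing length, which is the classical worst case for Lempel-Ziv \cite{ZL78}. The order within each length is free. We choose one that is easy to compute and creates long palindromes.

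\begin{theorem}\label{t.lz}
There is a sequence $S$ with
\[
\rho_{\LZ}(S)=1,\qquad R_{\pl}(S)=0,\qquad R_{\ipd}(S)\le1/2.
\]
\end{theorem}

\begin{proof}
Let $g_n=\sigma^{\lceil n/2\rceil-1}$. There are $\sigma g_n$ palindromes in $\Sigma^n$. The number of $u\in\Sigma^n$ that precede $u^{-1}$ lexicographically is
\[
\frac{\sigma^n-\sigma g_n}{2}=g_n\cdot\frac{\sigma(\sigma^{\lfloor n/2\rfloor}-1)}{2},
\]
a multiple of $g_n$. List these $u$ in lexicographic order and cut the list into groups of $g_n$ strings. The zone $S_n$ consists of the palindromes of $\Sigma^n$ in lexicographic order, followed, for each group $u_1,\dots,u_{g_n}$ in turn, by
\[
yy^{-1}=u_1\cdots u_{g_n}\,u_{g_n}^{-1}\cdots u_1^{-1}.
\]
Thus $S_n$ lists every string of length $n$ exactly once. Let $S=S_1S_2\cdots$. A prefix that ends in $S_n$ has length $N\ge\sigma^{n-1}$.

We first show $\rho_{\LZ}(S)=1$. By induction the phrases are exactly the listed strings, because each is new while all its proper nonempty prefixes were listed before it. So the first $p$ phrases have the least total length that $p$ distinct nonempty strings can have. Their codewords are also $p$ distinct nonempty strings, and are therefore at least as long in total. This gives $|\LZ(S[1..N])|\ge N-n$. Conversely, a phrase of length $j$ points to an index below $\sigma^j$ and costs at most $(1+o(1))j$ symbols.\footnote{If instead the pointer of the $i$th phrase is written with $\lceil\log i\rceil$ symbols, a phrase of length $j$ costs $j+O(1)$, since $\sigma^{j-1}\le i\le\sigma^{j+1}$. The ratio is again $1$, and \eqref{e.lz} still holds.}

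For the pushdown bound, apply Lemma \ref{l.cancel} to the factors $yy^{-1}$ above, with the lists of palindromes forming the nonempty $v_i$. In $S_n$, the list of palindromes and each $y$ have length divisible by $g_n$, so (i) holds for every power of $\sigma$. The lists of palindromes up to $S_n$, together with one unfinished $yy^{-1}$, have length $O(n\sigma^{n/2})=o(N)$, which gives (ii).

Finally, $S_n$ can be generated in space $O(n)$, by running a counter through the palindromes and then forwards and backwards through each group. A plogon machine can therefore generate $S$ alongside its input and find the length $m$ of their longest common prefix. It writes $m$ in binary with every digit doubled, then $01$, then the rest of the input. This map is injective, and on $S[1..N]$ its output has length $O(\log N)$. Hence $R_{\pl}(S)=0$.
\end{proof}

\section{Conclusion}\label{s.concl}

Theorems \ref{t.pd}, \ref{t.pl} and \ref{t.lz} contain the six separations of \cite{MMP}, over every alphabet with at least two symbols. They show a little more: each scheme can fail completely on a sequence that both of the others compress.

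The constant $1/2$ arises because the stack must receive a string before it can predict the reversal. We do not know whether it can be lowered. Doty and Nichols \cite{DN07} raised the analogous question for pushdown and finite-state dimension.

\begin{thebibliography}{99}

\bibitem{Adl78}
L.~Adleman.
\newblock Two theorems on random polynomial time.
\newblock In {\em Proceedings of FOCS 1978}, pages 75--83.

\bibitem{AMM07}
P.~Albert, E.~Mayordomo, and P.~Moser.
\newblock Bounded pushdown dimension vs Lempel Ziv information density.
\newblock arXiv:0704.2386, 2007.

\bibitem{AMMP08}
P.~Albert, E.~Mayordomo, P.~Moser, and S.~Perifel.
\newblock Pushdown compression.
\newblock In {\em Proceedings of STACS 2008}, pages 39--48. arXiv:0709.2346.

\bibitem{AM06}
R.~Alur and P.~Madhusudan.
\newblock Adding nesting structure to words.
\newblock In {\em Proceedings of DLT 2006}, LNCS 4036. Springer, 2006.

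\bibitem{CP24}
O.~Carton and S.~Perifel.
\newblock Deterministic pushdown automata can compress some normal sequences.
\newblock {\em Logical Methods in Computer Science}, 20(3), article 15, 2024. arXiv:2205.00734.

\bibitem{DN07}
D.~Doty and J.~Nichols.
\newblock Pushdown dimension.
\newblock {\em Theoretical Computer Science}, 381:105--123, 2007. arXiv:cs/0504047.

\bibitem{Gag06}
T.~Gagie.
\newblock On the space complexity of one-pass compression.
\newblock arXiv:cs/0611099, 2006.

\bibitem{JM20}
L.~Jordon and P.~Moser.
\newblock Pushdown and Lempel-Ziv depth.
\newblock arXiv:2009.04821, 2020.

\bibitem{MM09}
E.~Mayordomo and P.~Moser.
\newblock Polylog space compression is incomparable with Lempel-Ziv and pushdown compression.
\newblock In {\em Proceedings of SOFSEM 2009}, LNCS 5404, pages 633--644. Springer, 2009.

\bibitem{MMP}
E.~Mayordomo, P.~Moser, and S.~Perifel.
\newblock Polylog space compression, pushdown compression, and Lempel-Ziv are incomparable.
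\newblock arXiv:0903.4101, 2009. Journal version in {\em Theory of Computing Systems}, 48:731--766, 2011.

\bibitem{ZL78}
J.~Ziv and A.~Lempel.
\newblock Compression of individual sequences via variable-rate coding.
\newblock {\em IEEE Transactions on Information Theory}, 24:530--536, 1978.

\end{thebibliography}

\end{document}
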